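\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\def\Q{\mathbf{Q}}
\def\OS{O_S}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\rmN{\mathrm{N}}
\DeclareMathOperator{\Card}{Card}

\begin{document}

\title{A short proof of the finiteness theorem\\
for families of Thue--Mahler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 11D59; Secondary 11D45, 11D61, 11J87.}
\footnotetext{\emph{Key words and phrases}: twisted Thue--Mahler equations, $S$--unit equations, vanishing subsums.}
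\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
Levesque and Waldschmidt proved that a Thue--Mahler equation still has finitely many classes of non-trivial solutions when three of its roots are multiplied by unknown $S$--units and remain distinct. They also bounded the number of classes. We give a short proof of their theorem, with a smaller bound. Each solution produces two disjoint triples having the same sum and the same product. The equality of the sums is a unit equation, and the equality of the products disposes of all its degenerate cases at once.

\begin{center}
{\bf Résumé}
\end{center}

Nous donnons une preuve courte, avec une meilleure borne, du théorème de finitude de Levesque et Waldschmidt sur les équations de Thue--Mahler tordues par des $S$--unités. Chaque solution fournit deux triplets disjoints de même somme et de même produit. L'égalité des sommes est une équation aux unités, dont l'égalité des produits règle d'un seul coup tous les cas dégénérés.
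\end{abstract}

\section{Introduction}

In 2012, Levesque and Waldschmidt \cite{LW} obtained infinite families of Thue--Mahler equations without non-trivial solutions by twisting the roots of a binary form by $S$--units. Some twisted families of Thue equations have since been solved completely by means of linear forms in logarithms; see \cite{HPZ} for a recent example. The general theorem of \cite{LW} rests on a unit equation with six terms, and most of its proof is a study of the ways in which subsums of these terms can vanish. We shall replace that study by one remark: three of the six terms have, up to sign, the same product as the other three. Our only diophantine tool is Evertse's bound for unit equations \cite{E}, which is also the main tool of \cite{LW}. As there, the heights of the solutions are not bounded effectively.

\section{Known results}\label{S:Known}

Throughout, $K$ is a number field of degree $d$, and $S$ is a finite set of places of $K$ which includes the infinite ones. We write $\OS$ for the ring of $S$--integers and $s=\Card S-1$ for the rank of $\OS^\times$. Given $\mu,\alpha_1,\alpha_2,\alpha_3\in K^\times$, we study the solutions
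$(x,y,z,\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon)\in\OS^3\times(\OS^\times)^4$ of
\begin{equation}\label{E:main}
(X-\alpha_1E_1Y)(X-\alpha_2E_2Y)(X-\alpha_3E_3Y)Z=\mu E.
\end{equation}

\begin{defin}
A solution is \emph{admissible} if $xy\ne0$ and the numbers $\alpha_1\varepsilon_1$, $\alpha_2\varepsilon_2$, $\alpha_3\varepsilon_3$ are distinct. Following \cite{LW}, two solutions are \emph{$S^3$--dependent} if, for some $\eta_1,\eta_2,\eta_3\in\OS^\times$,
$$
x'=\eta_1x,\quad y'=\eta_1\eta_3^{-1}y,\quad z'=\eta_2z,\quad
\varepsilon_i'=\eta_3\varepsilon_i\ \ (i=1,2,3),\quad
\varepsilon'=\eta_1^3\eta_2\varepsilon.
$$
\end{defin}

Let $q$ be the least positive integer such that the three numbers $q\alpha_i$ lie in $\OS$. We assume $q^3\mu\in\OS$, since otherwise \eqref{E:main} has no solution. Put
$$
\m=q^3\mu\,\OS,\qquad m=\Card(\OS/\m).
$$
In terms of the $S$--norm, $m=\rmN_S(q)^3\,\rmN_S(\mu)$. Here is Théorème 3.1 of \cite{LW}.\footnote{The letter $s$ denotes the rank of $\OS^\times$ in Théorème 3.1 of \cite{LW}, and $\Card S$ in Théorème 5.1, from which $\kappa_3$ and $\kappa_4$ are computed. We take the rank, which gives the stronger statement.}

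\begin{thm}[Levesque and Waldschmidt]\label{T:LW}
The admissible solutions of \eqref{E:main} form finitely many classes of $S^3$--dependence. There are at most
$$
\kappa_1=\tau(m)^2\,\kappa_5^3\,\kappa_3^2\,\kappa_4^2\,m
$$
classes, where $\tau(m)$ is the number of divisors of $m$ and
\begin{gather*}
\kappa_3=1+2^{8s+24},\qquad \kappa_4=1+(2^{4375}3^{250})^s,\\
\kappa_5=2^{r+1}\pi^{r_2}e^{c_3dR_K}\nu^{tdh_K}\,|D_K|^{-1/2}(1+\theta)^d.
\end{gather*}
\end{thm}

In the last formula $r$, $r_2$, $R_K$, $h_K$ and $D_K$ are the unit rank, number of complex places, regulator, class number and discriminant of $K$. Further, $t$ is the number of finite places in $S$, $\nu$ is the largest of their norms ($\nu=1$ if $t=0$), and $c_3\ge0$ depends only on $K$. Finally $\theta=\max_\sigma\sum_j|\sigma(w_j)|$ for an integral basis $w_1,\dots,w_d$, where $\sigma$ runs over the complex embeddings of $K$. These quantities will serve only to compare our bound with $\kappa_1$.

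The proof in \cite{LW} has three stages. Geometry of numbers first provides representatives, modulo $S$--units, for the factors $x-\alpha_i\varepsilon_iy$. The elimination of $x$ and $y$ then gives a vanishing sum of six terms. Apart from the non-degenerate case, four splittings of type $3+3$ and one of type $2+4$ are treated, each by its own monomial identities, in order to control the ratios $\varepsilon_i/\varepsilon_1$. A further unit equation finally controls $x$ and $y$.

\section{Statement of the results}

For $\ell\ge1$, let $N_\ell$ be the supremum, over $(\delta_1,\dots,\delta_\ell)\in(K^\times)^\ell$, of the number of solutions of
$$
\delta_1u_1+\dots+\delta_\ell u_\ell=1,\qquad u_1,\dots,u_\ell\in\OS^\times,
$$
in which no non-empty subsum of the left side vanishes. Clearly $N_1=1$, and every $N_\ell$ is finite by Theorem \ref{T:Evertse} below. Put
$$
B=N_5+45N_3+30N_2^2.
$$
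Let $\tau_4(\m)$ be the number of ways of writing $\m$ as an ordered product of four ideals of $\OS$.

\begin{thm}\label{T:main}
The admissible solutions of \eqref{E:main} form at most $B\,\tau_4(\m)$ classes of $S^3$--dependence.
\end{thm}

Inserting numerical values, we recover all of Theorem \ref{T:LW}, with a bound depending on $s$ and $m$ alone.

\begin{cor}\label{C:main}
The number of these classes is at most $\kappa_3^2\kappa_4^2\,m$, and $\kappa_3^2\kappa_4^2\,m\le\kappa_1$.
\end{cor}

We keep two ideas from \cite{LW}. One is the sum of six terms, which is Siegel's identity written out in full. The other is that nine of its subsums of length two cannot vanish \cite[\S6.2.2.1]{LW}. Both are proved again below. What we add is the use of the product relation in Lemma \ref{L:finite}, which we have not met in earlier work on this question. It controls the ratios of all six terms by an argument that is the same for every splitting, so the separate cases and the further unit equation both disappear. Counting ideals rather than their generators removes the geometry of numbers.

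\section{Link with a theorem of Evertse, Gy\H{o}ry, Stewart and Tijdeman}

Apart from \cite{LW}, the closest earlier result is Theorem 1 of \cite{EGST} (see also \cite[Theorem 6.1.6]{EG}, and \cite{Be} for a quantitative version). It states that, for $(\delta_1,\delta_2)$ outside finitely many classes of $K^\times\times K^\times$ modulo $\OS^\times\times\OS^\times$, the equation
\begin{equation}\label{E:two}
\delta_1u+\delta_2v=1,\qquad u,v\in\OS^\times,
\end{equation}
has at most two solutions. An admissible solution of \eqref{E:main} satisfies
$$
\frac yx\,(\alpha_i\varepsilon_i)+\frac1x\,(x-\alpha_i\varepsilon_iy)=1\qquad(i=1,2,3),
$$
so the finiteness assertion of Theorem \ref{T:LW} can be deduced from that result after enlarging $S$. This only moves the difficulty, because the proof in \cite{EGST} is itself a case analysis of the same sum of six terms (a sketch is given in \cite{SV}). We do not use that theorem. Our two lemmas prove it as well, in the following form.

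\begin{prop}\label{P:EGST}
The pairs $(\delta_1,\delta_2)\in K^\times\times K^\times$ for which \eqref{E:two} has at least three solutions lie in at most $B$ classes modulo $\OS^\times\times\OS^\times$.
\end{prop}

\section{Diophantine tools}

We need the following consequence of the subspace theorem, due to Evertse \cite{E}. To compare bounds on an equal footing, we quote it with the numerical constant recorded in \cite[Théorème 5.1]{LW}, where a smaller value is also given for $\ell=2$.

\begin{thm}[Evertse]\label{T:Evertse}
For every $\ell\ge2$,
$$
N_\ell\le\bigl(2^{33}(\ell+1)^2\bigr)^{\ell^3\Card S}.
$$
\end{thm}

This bound is often stated with the larger base $2^{35}\ell^2$. The proofs of Theorem \ref{T:main} and Proposition \ref{P:EGST} use only the finiteness of $N_2$, $N_3$ and $N_5$; the numerical value enters in \S\ref{S:Cor} alone.

Call a vanishing sum \emph{minimal} if none of its non-empty proper subsums vanishes. Write $[\mathbf t]$ for the projective point defined by a non-zero vector $\mathbf t$. By a \emph{coset} we mean a coset of $\OS^\times$ in $K^\times$. Dividing a relation $t_0+\dots+t_\ell=0$ by $-t_0$, we can restate the definition of $N_\ell$ as follows.

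\begin{quote}
$(*)$ \emph{The vectors $\mathbf t=(t_0,\dots,t_\ell)$ whose coordinates lie in prescribed cosets and form a minimal vanishing sum define at most $N_\ell$ points $[\mathbf t]$.}
\end{quote}

\section{Proof of Theorem \ref{T:main}}

We first exhibit a finite set of projective points. We then show that each solution gives such a point, from which its class can be recovered.

\subsection{A finite set}

\begin{lem}\label{L:finite}
The vectors $\mathbf t=(P_1,P_2,P_3,-Q_1,-Q_2,-Q_3)$ whose coordinates lie in six prescribed cosets and satisfy
\begin{equation}\label{E:PQ}
\begin{gathered}
P_1+P_2+P_3=Q_1+Q_2+Q_3,\qquad P_1P_2P_3=Q_1Q_2Q_3,\\
P_i\ne Q_j\quad(1\le i,j\le3)
\end{gathered}
\end{equation}
define at most $B$ points $[\mathbf t]$.
\end{lem}

\begin{proof}
The coordinates of $\mathbf t$ have sum zero. By $(*)$, the vectors for which this sum is minimal give at most $N_5$ points. For any other vector, the six positions split into non-empty sets $I$ and $J$ such that the subvectors $\mathbf t_I$ and $\mathbf t_J$ both have sum zero. The condition $P_i\ne Q_j$ has two consequences.

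(a) \emph{Both sums are minimal.} Otherwise the six terms would split into three vanishing sums. No term is zero, so each of these would have two terms. As the number of $P$'s is odd, one of them would be $P_i-Q_j$.

(b) \emph{The number $e$ of $P$'s in $I$ minus the number of $Q$'s in $I$ is not zero.} Otherwise each of $I$ and $J$ would contain as many $P$'s as $Q$'s, and the shorter of the two sums would be $P_i-Q_j$.

There are $15$ splittings of type $2+4$ and $10$ of type $3+3$. By (a) and $(*)$, there are therefore at most $15N_3+10N_2^2$ possibilities for the splitting together with the points $[\mathbf t_I]$ and $[\mathbf t_J]$. Fix one of them, and a vector $\mathbf t$ realizing it. Any other vector realizing it is proportional to $(\lambda\mathbf t_I,\mathbf t_J)$ for some $\lambda\in K^\times$. Multiplying $\mathbf t_I$ by $\lambda$ multiplies the quotient $P_1P_2P_3/(Q_1Q_2Q_3)$ by $\lambda^e$. This quotient depends only on the projective point and equals $1$ for both vectors. Hence
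$$
\lambda^e=1.
$$
By (b) we have $1\le|e|\le3$, which leaves at most three values of $\lambda$. The number of points is thus at most $N_5+3(15N_3+10N_2^2)=B$.
\end{proof}

\subsection{Construction of the two triples}

In the next lemma, indices are read modulo $3$.

\begin{lem}\label{L:triples}
Let $x$ and $a_i,b_i$ $(i=1,2,3)$ be elements of $K^\times$, with $a_1,a_2,a_3$ distinct and
$$
a_1+b_1=a_2+b_2=a_3+b_3=x.
$$
Then the numbers $P_i=a_ib_{i+1}$ and $Q_i=a_{i+1}b_i$ satisfy \eqref{E:PQ}. The corresponding point $[\mathbf t]$ determines $(a_1,a_2,a_3,b_1,b_2,b_3)$ up to a common factor in $K^\times$.
\end{lem}

\begin{proof}
Both products equal $a_1a_2a_3b_1b_2b_3$. Moreover
$$
P_i-Q_i=x(a_i-a_{i+1}),\qquad
\frac{P_i}{Q_{i+1}}=\frac{a_i}{a_{i+2}},\qquad
\frac{P_i}{Q_{i+2}}=\frac{b_{i+1}}{b_{i+2}}.
$$
Summing the first identity over $i$ shows that the two sums are equal. Since $x\ne0$, and since the $a_i$ are distinct and so are the $b_i$, the three identities give $P_i\ne Q_j$ for all $i,j$.

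Suppose that $(a_i',b_i')$ gives the same point $[\mathbf t]$. By the last two identities, there are $\lambda,\eta\in K^\times$ with $a_i'=\lambda a_i$ and $b_i'=\eta b_i$ for all $i$. The relations $a_1'-a_2'=b_2'-b_1'$ and $a_1-a_2=b_2-b_1\ne0$ then force $\lambda=\eta$.
\end{proof}

For example, $1+4=2+3=3+2$ gives the triples $(3,4,12)$ and $(8,9,2)$, both of sum $19$ and product $144$.

\subsection{End of the proof}

For an admissible solution of \eqref{E:main}, put
$$
a_i=\alpha_i\varepsilon_iy,\qquad b_i=x-a_i\qquad(i=1,2,3).
$$
Since $b_1b_2b_3z=\mu\varepsilon$, the numbers $qb_1$, $qb_2$, $qb_3$, $z$ generate four non-zero ideals of $\OS$ with product $\m$. There are at most $\tau_4(\m)$ possibilities for these ideals. We fix one, which fixes the cosets of $b_1,b_2,b_3,z$, and we show that it accounts for at most $B$ classes of solutions.

Lemma \ref{L:triples} attaches to each of these solutions a vector $\mathbf t$ satisfying \eqref{E:PQ}. The vector $y^{-1}\mathbf t$ also satisfies \eqref{E:PQ}, and its coordinates $\alpha_i\varepsilon_ib_{i+1}$ and $-\alpha_{i+1}\varepsilon_{i+1}b_i$ lie in fixed cosets. By Lemma \ref{L:finite}, the point $[\mathbf t]$ takes at most $B$ values.

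Consider two of these solutions giving the same point. By Lemma \ref{L:triples}, there is $\eta_1\in K^\times$ with $a_i'=\eta_1a_i$ and $b_i'=\eta_1b_i$ for all $i$. In particular $x'=\eta_1x$. As the cosets of $b_1$ and $z$ are fixed, $\eta_1$ and $\eta_2:=z'/z$ are $S$--units. The relations $a_i'=\eta_1a_i$ say that $\eta_3:=\eta_1y/y'$ equals $\varepsilon_i'/\varepsilon_i$ for each $i$, so $\eta_3$ is an $S$--unit too. Finally, \eqref{E:main} gives $\varepsilon'=\eta_1^3\eta_2\varepsilon$. The two solutions are therefore $S^3$--dependent. \qed

\section{Proof of Corollary \ref{C:main}}\label{S:Cor}

Put $\Lambda=2^{4375}3^{250}$. Theorem \ref{T:Evertse} gives $N_5\le\Lambda^{s+1}$ and $\max\{N_3,N_2^2\}\le2^{999(s+1)}$, whence $B\le2\Lambda^{s+1}$. If $s\ge1$, this is at most $2\kappa_4^2$. If $s=0$, then $K$ is $\Q$ or an imaginary quadratic field and $\OS^\times$ has at most six elements, so $N_\ell\le6^\ell$ and $B<2^{16}$. In both cases
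$$
B\le2^{16}\kappa_4^2.
$$

A prime power $\p^k$ exactly dividing $\m$ contributes to $\tau_4(\m)$ the factor
$$
\binom{k+3}{3}\le\min\{4^k,\,2^{k+3}\}.
$$
This is at most $\rmN(\p)^k$ if $\rmN(\p)\ge4$, and at most $8\,\rmN(\p)^k$ in any case. The number of primes of norm $2$ or $3$ is at most $2d\le4(s+1)$. Hence $\tau_4(\m)\le2^{12(s+1)}m$, and
$$
B\,\tau_4(\m)\le2^{12s+28}\kappa_4^2\,m\le\kappa_3^2\kappa_4^2\,m.
$$

Lastly, $|D_K|^{1/2}=|\det(\sigma(w_j))|\le\theta^d$ by Hadamard's inequality. Thus $\kappa_5\ge1$, and $\kappa_3^2\kappa_4^2\,m\le\kappa_1$. \qed

\section{Proof of Proposition \ref{P:EGST}}

Let $(u_i,v_i)$, $i=1,2,3$, be distinct solutions of \eqref{E:two}. The $u_i$ are then distinct, and Lemma \ref{L:triples} applies with $a_i=\delta_1u_i$, $b_i=\delta_2v_i$ and $x=1$. The coordinates of $(\delta_1\delta_2)^{-1}\mathbf t$ are $S$--units, so by Lemma \ref{L:finite} the point $[\mathbf t]$ lies in a set of at most $B$ points, independent of $(\delta_1,\delta_2)$. This point determines $(a_1,b_1)$ up to a factor, and the condition $a_1+b_1=1$ fixes the factor. It therefore determines the class of $(\delta_1,\delta_2)$. \qed

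\end{document}
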